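\documentclass{cimento}
\usepackage{amsmath}
\title{Standard Neutrinoless Double Beta Decay on Earth with Dirac Neutrinos in Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask whether neutrinoless double beta decay, observed at the very rate expected from neutrino masses, would prove that neutrinos are Majorana particles. We show that it would not. For any three-flavor Majorana mass matrix, we construct an effective theory with exact $B-L$, whose vacuum contains Dirac neutrinos with the same masses and mixings. Oscillations are standard, and the ground state in presence of the Earth supports the decay with the standard half-life. No cosmic background and no cancellation of the Majorana mass are invoked. The same sample, placed in orbit, would show no line.
\end{abstract}

\section{The black-box argument}

Schechter and Valle '82, Nieves '84 and Takasugi '84 argued that, if the transition $(A,Z)\to(A,Z+2)+2e^-$ occurs, no symmetry can forbid a Majorana mass of the electron neutrino \cite{sv}. Duerr, Lindner and Merle '11 found that the mass induced in this manner is tiny \cite{dlm}. Vissani, Mitra and Pagliaroli '12 denied that the link is a logical necessity, because operators of high dimension can dominate the transition \cite{vmp}. They did not exhibit a theory with Dirac neutrinos, and they retained the quantitative correlations between the rate and the neutrino masses for the case when the operator of dimension 5 dominates. An observation is still commonly regarded as a demonstration of the Majorana nature \cite{rev}.

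Two ways out are closest to our subject. Gu '21 cancels two contributions to the Majorana mass against each other \cite{gu}; lepton number is violated, and nothing protects the cancellation. Gr\'af, Jana, Scholer and Volmer '23 keep $B-L$ exact and let the nucleus capture an ultralight scalar from a cosmic background \cite{graf}. There the relic density is an input, and both the rate and the neutrino spectrum depend on it. Observable rates require a condensate, in which the spectrum is no longer that of the vacuum. The spectrum changes also in the models where ordinary or dark matter generates the masses \cite{saw}. The in-medium Majorana mass of Ref.~\cite{kks}, instead, comes from interactions that violate lepton number.

We remove the need for a relic background, and we show that the conclusion can fail even when the correlations retained in \cite{vmp} hold.

\medskip\noindent{\bf Result.} {\em Consider any theory of three Majorana neutrinos, with masses $m_i$, mixing matrix $U$ and neutrinoless double beta decay rate $\Gamma_M$. The effective theory of Eqs.~(\ref{mass}), (\ref{scal}) and (\ref{bench}) below has these properties.

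$(i)$~$B-L$ is exact and unbroken in vacuum, where neutrinos are Dirac particles to all orders, with masses $m_i$ and mixing matrix $U$.

$(ii)$~The masses are the same everywhere. The oscillation probabilities, in vacuum and in matter, are those of the Majorana theory up to terms of order $m_i^2/E^2$.

$(iii)$~In the ground state in presence of the Earth, the two-electron spectrum has a line at the $Q$ value, with rate $\Gamma=\Gamma_M\sin^2\theta$, where $\theta$ is the local value of a scalar field. In any laboratory within $3$~km of the sea level, $\cos\theta<10^{-30}$.

$(iv)$~For a $100$~kg sample in orbit at $700$~km of altitude, $\sin\theta<10^{-15}$.}

\medskip
Point $(i)$ follows from a symmetry. Point $(ii)$ is derived in the usual ultrarelativistic approximation. The bounds in $(iii)$ and $(iv)$ are theorems on the classical scalar field.

The argument of \cite{sv}, as a statement on vacuum amplitudes, is untouched. Near the detector the neutrino mass term does have the Majorana form, as in \cite{graf}. What fails is the inference from the laboratory to the vacuum, and therefore to the violation of $B-L$.

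\section{Neutrino masses}

We add to the standard model three left-handed singlets $N_i$ with lepton number $L=-1$, so that $B-L$ has no anomalies. We also add a singlet scalar field $\vec n$, a real vector of unit length:
$$
\phi\equiv n_1+i n_2=\sin\theta\, e^{i\chi},\qquad n_3=\cos\theta .
$$
The field $\phi$ has $L=-2$, and $n_3$ has $L=0$. Writing $\nu_\alpha=\sum_i U_{\alpha i}\nu_i$, we posit
\begin{equation}\label{mass}
\mathcal L_\nu=-\frac12\sum_i m_i\left[\phi\,\nu_i\nu_i+2n_3\,\nu_iN_i-\phi^*N_iN_i\right]+\mbox{h.c.}
\end{equation}
The gauge invariant form is obtained by replacing $\nu_\alpha$ with $\ell_\alpha H/\langle H\rangle$. The scalar lagrangian is
\begin{equation}\label{scal}
\mathcal L_n=\frac{f^2}{2}\left[(\partial\vec n)^2-\left(\mu^2-\frac{T}{M^2}\right)|\phi|^2\right],
\end{equation}
where $T$ is the trace of the energy-momentum tensor of ordinary matter. For nonrelativistic matter it equals the mass density $\rho$. All couplings are understood as renormalized at low energy. For numerical statements we take
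\begin{equation}\label{bench}
f=0.1\mbox{ GeV},\qquad M=10^7\mbox{ GeV},\qquad \mu=2\times10^{-11}\mbox{ eV}.
\end{equation}
Thus $1/\mu\simeq 9.9$~km and $\mu^2M^2\simeq 9\times10^{-9}$~g/cm$^3$.

Every term conserves $B-L$. For $\rho=0$ the energy is minimal only at the poles $\vec n=(0,0,\pm1)$, which are invariant under $B-L$. The two poles are equivalent under $n_3\to-n_3$, $N_i\to-N_i$. At a pole, Eq.~(\ref{mass}) is a Dirac mass term. The correlation functions $\langle\nu\nu\rangle$ and $\langle NN\rangle$ carry two units of $B-L$, so they vanish to all orders. This proves $(i)$.

For generic $\vec n$, the mass matrix of $\psi=(\nu_i,N_i)$ is
\begin{equation}\label{iso}
\mathcal M=K\otimes\mbox{diag}(m_i),\qquad
K=\begin{pmatrix}\phi&n_3\\ n_3&-\phi^*\end{pmatrix},\qquad
K^\dagger K=(|\phi|^2+n_3^2)\,{\bf 1}={\bf 1}.
\end{equation}
Hence $\mathcal M^\dagger\mathcal M={\bf 1}\otimes\mbox{diag}(m_i^2)$ does not depend on $\vec n$. On the equator $n_3=0$ the phase $\chi$, if constant, can be absorbed in the lepton fields. Then the $N_i$ decouple, and what remains is precisely the Majorana theory.

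The algebra is that of the Pauli-G\"ursey rotation \cite{pg}, and it is known that a degenerate pair with constant masses can induce double beta decay \cite{qd}. Our step is to make the rotation angle a field. In this way the interactions conserve $B-L$, and the environment selects the angle.

For constant $\vec n$, the propagators are $i\,p\cdot\sigma\,(p^2-\mathcal M^\dagger\mathcal M)^{-1}$ and $i\,(p^2-\mathcal M^\dagger\mathcal M)^{-1}\mathcal M^\dagger$. Their active entries are
\begin{equation}\label{prop}
\langle\nu_i\nu_j^\dagger\rangle=\delta_{ij}\,\frac{i\,p\cdot\sigma}{p^2-m_i^2},\qquad
\langle\nu_i\nu_j\rangle=\phi^*\,\delta_{ij}\,\frac{i\,m_i}{p^2-m_i^2}.
\end{equation}
The first is the standard one. The second is the standard Majorana propagator multiplied by $\phi^*$.

\section{Neutrino propagation}

Consider a static, slowly varying $\vec n$. Let $V$ be the usual matter potential, which acts on the active fields only, and let $\xi$ be the charge conjugate of $\psi$. A wave of energy $E$ obeys
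$$
(E-V+\vec\sigma\cdot\vec p\,)\,\psi=\mathcal M^\dagger\xi,\qquad
(E+V^*-\vec\sigma\cdot\vec p\,)\,\xi=\mathcal M\psi,\qquad \vec p=-i\vec\nabla .
$$
For motion along $z$, label the components by the eigenvalue of $\sigma_z$, and put $\psi_-=e^{iEz}a$. The small component is
$$
\xi_-=\frac{\mathcal M\psi_-}{2E}+\frac{i(\partial_z\mathcal M)\,\psi_-}{4E^2}+\dots
$$
Substituting it in the first equation, we find
\begin{equation}\label{osc}
i\partial_z a=\left[V+\frac{\mathcal M^\dagger\mathcal M}{2E}+\frac{i\mathcal M^\dagger\partial_z\mathcal M}{4E^2}\right]a+\dots
\end{equation}
By Eq.~(\ref{iso}), the first two terms do not connect $\nu$ with $N$. On the active states they give exactly the standard hamiltonian $V+U\,\mbox{diag}(m_i^2)\,U^\dagger/2E$, whatever the profile of $\vec n$.

The profile enters through its gradients. One effect is the third term of Eq.~(\ref{osc}). The other is the commutator of $\mathcal M^\dagger$ with the transverse momentum, which couples $\psi_-$ to the opposite helicity $\xi_+$ with strength $\|\nabla_\perp\mathcal M\|/2E$. Let $m=\max m_i$. Since $K$ is linear in $\vec n$, any derivative obeys $\|\partial\mathcal M\|=m|\partial\vec n|$. Define $\lambda=\int|\nabla\vec n|\,dz$ along the path. The two effects give amplitudes not larger than $\lambda m^2/4E^2$ and $\lambda m/2E$. The second changes the helicity, so it enters the probabilities quadratically.

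All gradient corrections to the probabilities are thus of order $(\lambda+\lambda^2)\,m^2/E^2$. Here $\lambda$ is a pure number, of order one for each stellar or planetary atmosphere that is crossed, and $m^2/E^2\le10^{-12}$ for $m\le0.1$~eV and $E\ge0.1$~MeV. This establishes $(ii)$.

\section{The ground state in presence of matter}

Matter can destabilize a light scalar \cite{def}, and a field of finite range then saturates; this has been studied for axion-like fields \cite{hh}, including the exponential pinning inside a body \cite{bms}. The sign of the coupling in Eq.~(\ref{scal}) is that of the inverse symmetron \cite{inv}. We need a bound with explicit constants, valid for irregular densities and inside vacuum vessels, and we prove it here.

Let the macroscopic density $\rho\ge0$ be smooth and of compact support. The static energy is
$$
\mathcal E=\frac{f^2}{2}\int\left[|\nabla\theta|^2+\sin^2\theta\,|\nabla\chi|^2-q\sin^2\theta\right]d^3x,\qquad q=\frac{\rho}{M^2}-\mu^2 .
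$$
Making $\chi$ constant and folding $\theta$ into $[0,\pi/2]$ does not increase $\mathcal E$, so we minimize over such fields. The term with $\rho$ is bounded, and $\theta\le(\pi/2)\sin\theta$. Therefore a minimizing sequence is bounded in $H^1$, and a subsequence converges weakly and almost everywhere. The term with $\rho$ converges by dominated convergence, and the other terms are lower semicontinuous. Hence a ground state exists. It solves
\begin{equation}\label{el}
-\nabla^2\theta=q\,F(\theta),\qquad F(\theta)=\sin\theta\cos\theta ,
\end{equation}
and it is smooth by elliptic regularity \cite{gt}.

Both $\theta$ and $\pi/2-\theta$ are nonnegative solutions of linear equations with bounded coefficients. By the strong maximum principle \cite{gt}, each is either identically zero or strictly positive. Since $\theta\equiv\pi/2$ has infinite energy, any ground state has either $\theta\equiv0$, or else $0<\theta<\pi/2$ everywhere and $\chi$ constant.

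\medskip\noindent{\bf Saturation bound.} {\em Let $B$ be a ball with center $x_0$ and radius $R$, and let $k>6/R$. Let $h\ge0$ be smooth, of compact support, and such that everywhere
\begin{equation}\label{w}
w(x)\equiv\int\frac{h(x')\,d^3x'}{4\pi|x-x'|}\le\frac1{20}.
\end{equation}
Put $Y=\sqrt{2/\pi}\,(kR-6)$. Then every ground state has these properties:

$(a)$~if $q\ge k^2-h$ in $B$, then $\cos\theta(x_0)<Y/\sinh Y$;

$(b)$~if $-q\ge k^2-h$ in $B$, then $\sin\theta(x_0)<Y/\sinh Y$.}

\medskip
The function $h$ accounts for cavities in case $(a)$, and for an isolated body in case $(b)$. We prove $(a)$ in three steps, using $j_0(x)=\sin x/x$.

{\em The field is not at the pole.} Let $b=5/k$, and take $\zeta=j_0(\pi|x-x_0|/b)$ for $|x-x_0|<b$ and $\zeta=0$ elsewhere. We have $\int\zeta^2=2b^3/\pi$ and $\int|\nabla\zeta|^2=2\pi b$. Since $\zeta^2\le1$, we also have $\int h\zeta^2\le4\pi b\,w(x_0)\le\pi b/5$. Thus
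$$
\int\left(|\nabla\zeta|^2-q\zeta^2\right)\le b\left(2\pi-\frac{50}{\pi}+\frac{\pi}{5}\right)<0 .
$$
A small multiple of $\zeta$ has negative energy. So $\theta\equiv0$ is unstable, and the ground state has $0<\theta<\pi/2$.

{\em The field exceeds $\pi/4$.} We use the sweeping method of elliptic theory. Take any $x_1$ with $|x_1-x_0|\le R'\equiv R-6/k$. On the ball $|x-x_1|\le6/k$, which lies in $B$, define
$$
g=j_0(p|x-x_1|)+\frac1{10}-2w,\qquad p=\frac{2k}{3}.
$$
By Eq.~(\ref{w}), $j_0\le g\le11/10$, and in particular $g(x_1)\ge1$. On the boundary, $g\le j_0(4)+1/10<0$. Since $-\nabla^2w=h$,
$$
-\nabla^2g=p^2j_0-2h\le p^2g-2h .
$$
Let $t>0$ be the largest number such that $\theta\ge tg$ on this ball. Equality holds at some point $x_2$, which is interior because $g(x_2)>0$. There $\nabla^2(\theta-tg)\ge0$, and Eq.~(\ref{el}) gives
$$
(k^2-h)F\le qF\le p^2\theta-2th\qquad\mbox{at }x_2 .
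$$
At the same point $F\le\theta=tg\le2t$, so the terms with $h$ can be dropped, and $k^2F\le p^2\theta$. This reads $j_0(2\theta)\le4/9$. As $j_0$ decreases on $(0,\pi)$ and $j_0(2)=0.4546\ldots>4/9$, we get $\theta(x_2)>1$. Therefore $t>10/11$, and
$$
\theta(x_1)\ge t\,g(x_1)>\frac{10}{11}>\frac\pi4 .
$$

{\em The approach to the equator is exponential.} On the ball of radius $R'$ around $x_0$, the function $u=\pi/2-\theta$ lies in $(0,\pi/4)$. It obeys $\nabla^2u=qF(u)$, with $2u/\pi\le F(u)\le u$. Hence
$$
\nabla^2u\ge(\kappa^2-h)\,u,\qquad \kappa=\sqrt{2/\pi}\;k .
$$
Define
$$
\Phi(x)=\frac{\sinh\kappa|x-x_0|}{\kappa|x-x_0|},\qquad
v(x)=\int\frac{e^{-\kappa|x-x'|}\,h(x')\,\Phi(x')}{4\pi|x-x'|}\,d^3x',\qquad Z=\Phi+2v .
$$
Since $|\nabla\ln\Phi|\le\kappa$, we have $\Phi(x')\le e^{\kappa|x-x'|}\Phi(x)$. It follows that $0\le v\le w\Phi\le\Phi/20$, and so $\Phi\le Z\le1.1\,\Phi$. Moreover $(\kappa^2-\nabla^2)\Phi=0$ and $(\kappa^2-\nabla^2)v=h\Phi$, whence
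$$
(\kappa^2-h-\nabla^2)Z=h\,(\Phi-2v)\ge0 .
$$
Combining the two differential inequalities,
$$
\nabla\cdot\left[Z^2\,\nabla(u/Z)\right]=Z\nabla^2u-u\nabla^2Z\ge0 .
$$
By the maximum principle, $u/Z$ is largest on the boundary, where $\Phi=\sinh Y/Y$. We conclude that
$$
\cos\theta(x_0)\le u(x_0)\le1.1\,\frac{\pi}{4}\,\frac{Y}{\sinh Y}<\frac{Y}{\sinh Y},
$$
which is $(a)$.

Case $(b)$ is trivial if $\theta\equiv0$. Otherwise, Eq.~(\ref{el}) is invariant under $\theta\to\pi/2-\theta$, $q\to-q$, and the last two steps apply unchanged. This completes the proof.\footnote{The shape of the potential is not essential. Replace $\mu^2\sin^2\theta$ with a smooth function $W(\sin^2\theta)$ such that $W(0)=0$ and $0<\mu_-^2\le W'\le\mu_+^2$. The proof is the same, with $\mu_+$ in the hypothesis of $(a)$ and $\mu_-$ in that of $(b)$.}

\section{Neutrinoless double beta decay}

The field $\vec n$ is constant over a nucleus. The amplitude contains one propagator $\langle\nu_e\nu_e\rangle$, and by Eq.~(\ref{prop}) it equals $\phi^*$ times the Majorana amplitude. This holds for every virtual momentum, so it does not depend on the nuclear matrix elements. Thus
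\begin{equation}\label{rate}
\Gamma=\Gamma_M\sin^2\theta,\qquad m_{ee}^{\rm eff}=\sin\theta\,\Big|\sum_iU_{ei}^2m_i\Big| .
\end{equation}
The energy and angular distributions of the electrons, and the ratios between isotopes, are the standard ones.

The construction is not tied to this mechanism. Given any further effective operators with $|\Delta L|=2$, multiply each of them by $\phi$ or $\phi^*$ so as to conserve $B-L$. The amplitude, which is linear in these operators, is again multiplied by $\phi^*$, and $\Gamma=\Gamma_M\sin^2\theta$ still holds.

{\em On Earth.} Take $1/k=200$~m and $R=20$~km. With Eq.~(\ref{bench}), the condition $q\ge k^2$ holds for $\rho\ge2.3\times10^{-5}$~g/cm$^3$. If $x_0$ is within 3~km of the sea level, the ball reaches at most 23~km of altitude, where the air has $\rho\simeq5\times10^{-5}$~g/cm$^3$. In evacuated regions we take $h=k^2+\mu^2$, smoothed at the edges. If their total volume is $4\pi b^3/3$, then $w\le(k^2+\mu^2)b^2/2$, the worst case being a single sphere. Eq.~(\ref{w}) then allows $b=60$~m, namely $9\times10^5$~m$^3$ of vacuum vessels. We get $Y\simeq75$, and $(a)$ gives $\cos\theta<10^{-30}$.

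{\em In orbit.} Take $x_0$ at 700~km of altitude, $R=550$~km and $1/k=10$~km. The residual air in the ball has $\rho<10^{-11}$~g/cm$^3$, so that $-q\ge k^2$ outside the payload. We take $h=\rho_{\rm payload}/M^2$. Since $4\pi M^2=1.1\times10^4$~kg/m, a homogeneous sphere of 100~kg and 30~cm of radius has $w<0.05$. We get $Y\simeq39$, and $(b)$ gives $\sin\theta<10^{-15}$. This proves $(iv)$.

{\em The balance of lepton number.} The classical ground states are labeled by $\chi$. For a finite body this angle is a quantum rotor, in the familiar manner \cite{as}. Its lagrangian is $I\dot\chi^2/2$, with
$$
I=f^2\int\sin^2\theta\,d^3x\simeq f^2\times(\mbox{volume of the Earth})\simeq1.4\times10^{57}\mbox{ eV}^{-1}.
$$
The states $e^{ij\chi}$, with integer $j$, have lepton number $2j$ and energy $j^2/2I$. In each of them $\langle\phi\rangle=0$. The factor $e^{-i\chi}$ in the amplitude takes $j$ into $j-1$ with unit matrix element, so Eq.~(\ref{rate}) is unchanged. The two electrons are compensated by two negative units of lepton number, stored in the field of the whole Earth.

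The line is displaced by $(2j-1)/2I$. This is less than $10^{-57}$~eV in magnitude for $j=0$, and it stays below $10^{-10}$~eV in the whole range $|j|/I\ll\mu$ where the rotor is rigid. This completes the derivation of $(iii)$.

\section{Discussion}

Oscillations, the endpoint of beta decay and neutrinoless double beta decay could all agree with three Majorana neutrinos, while $B-L$ is exact and the neutrinos of empty space are Dirac particles. In comparison with \cite{graf}, the rate has no dependence on a relic density, and the neutrino spectrum is the same in the laboratory and far from matter. In comparison with \cite{gu}, the Dirac nature is guaranteed by a symmetry.

We have checked the most obvious constraints by order of magnitude; this is not a global analysis. The scalars couple to neutrinos with strength $m_i/f\le10^{-9}$, diagonally in the mass basis, whereas Majoron searches reach about $10^{-5}$ \cite{kz}. The decay with emission of a scalar adds a continuum of relative weight $(Q/4\pi f)^2\sim10^{-5}$. Supernova cooling by scalar pairs requires $M$ above about 10~TeV \cite{op}. Inside the condensate all masses are shifted by the common fraction $f^2/2M^2=5\times10^{-17}$. The related force is proportional to $\sin\theta\cos\theta\,\nabla\theta$, which the saturation bound makes negligible both on the ground and in high orbit.

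The construction has three limitations. First, the smallness of the scalar potential is not natural. The one-loop neutrino contribution does not depend on $\vec n$, by Eq.~(\ref{iso}), but other loops must be compensated by the bare potential. This tuning concerns the formation of the condensate, not the Dirac nature in vacuum.

Second, weak interactions do not respect the equality of the three mass matrices in Eq.~(\ref{mass}), which is a condition on the renormalized couplings. It is needed only to reproduce the same masses and oscillations everywhere. A relative mismatch $\epsilon$ mixes $\nu$ and $N$ in the layers where $\theta$ changes, with an amplitude of order $\epsilon m^2D/2E$ for a thickness $D$. For solar neutrinos, $m\simeq0.05$~eV and $D\sim30$~km, we estimate that $\epsilon\sim10^{-4}$ is tolerable.

Third, we assumed that the field has relaxed to its ground state, having shown that the symmetric configuration is unstable. We did not follow its cosmological history, nor the motion of nonrelativistic relic neutrinos.

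We offer the theory as a counterexample rather than as a likely description of nature. It shows that the passage from a line at the $Q$ value to the Majorana nature needs one more hypothesis, even when the operator of dimension 5 accounts for all terrestrial data: the laboratory must share the symmetries of the vacuum. In the present example this hypothesis can be tested, at least in principle, by repeating the measurement in orbit.

\end{document}
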